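\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Sharp Sensitivity Indices for Rare Events based on the\\ Cumulant Generating Function of the Score}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dupuis, Katsoulakis, Pantazis and Rey-Bellet bounded the sensitivity of all events of probability at least $e^{-M}$ in terms of the cumulant generating function of the score. Their bound can exceed the true worst case by an amount that grows with the size of the model, and it can be infinite. For models with independent components we show that the same function, at real arguments only, gives the worst case to within the range of a single component's score. This holds for every number of components and every $M>0$, and the constant is optimal on both sides. For scores that are merely integrable we construct indices whose relative error tends to zero uniformly over all product models. We also find a closed-form correction of the original index. It extends to Markov chains and gives the second-order term at the large deviation scale.
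\end{abstract}

\section{Introduction and Main Result}

The probability of a rare event, such as the overflow of a queue or the failure of a structure, is computed from a model whose parameters are only approximately known. Estimating its derivative with respect to these parameters usually requires a sampler designed for that event. Dupuis, Katsoulakis, Pantazis and Rey-Bellet \cite{DKPR}, building on the R\'enyi divergence inequalities of \cite{ACD}, proposed instead to bound the derivative for all events of a given rarity at once. They raised the question of how tight such bounds are. The sequel \cite{BDKRW} proves tightness results for ambiguity sets of alternative models. Here the model is fixed, and we ask for the best bound over events.

\head{Gradient sensitivity indices.}
Let $P^\theta$ have density $p^\theta$, fix $\theta$ and a direction $v$, and write $P=P^\theta$. We assume throughout that $\epsilon\mapsto p^{\theta+\epsilon v}$ is differentiable in $L^1$ at $0$. The derivative vanishes almost everywhere on $\{p^\theta=0\}$, so it equals $Xp^\theta$, where the score $X$ is integrable and centered under $P$. The sensitivity of an event $A$ is
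\[
S(A)=\frac{d}{d\epsilon}\log P^{\theta+\epsilon v}(A)\Big|_{\epsilon=0}=\E[X\mid A].
\]
We discuss upper bounds; lower bounds follow on replacing $v$ by $-v$. With $H(\alpha)=\log\E e^{\alpha X}$, the main theorem of \cite{DKPR} states, under exponential moment assumptions, that
\begin{equation}\label{old}
S(A)\le\cI(M):=\inf_{\alpha>0}\frac{H(\alpha)+M}{\alpha}\qquad\text{if } P(A)\ge e^{-M}.
\end{equation}

\head{The optimal index.}
Allow events to depend also on an independent uniform variable, which does not change the score. The smallest valid bound is then
\[
\cS(M):=\sup\{S(A):P(A)\ge e^{-M}\}.
\]
By the Neyman--Pearson lemma, $\cS(M)$ is the conditional value-at-risk of $X$ \cite{RU}. The index $\cI(M)$ is its entropic value-at-risk, and $\cS\le\cI$ is known in that language \cite{AJ}. This classical description does not replace \eqref{old}, since $\cS(M)$ is itself a rare event expectation.

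The difference is clearest for a \emph{product model} $P^\theta=P_1^\theta\otimes\dots\otimes P_n^\theta$ with differentiable factors, for instance a system driven by independent inputs whose laws carry the parameter. Then $X=X_1+\dots+X_n$ with independent centered $X_i$. The function $H$ is a sum of one-component terms, whereas $\cS$ involves the far tail of an $n$-fold convolution.

\head{Failure of sharpness of the entropic bound.}
For bounded, identically distributed $X_i$, the gap $\cI(M)-\cS(M)$ is of order $\sqrt n$ when $M$ is fixed and of order $\log n$ in the large deviation regime. For the shape parameter of a Weibull law, $\cI(M)=\infty$ in one direction. See Sections \ref{sec:ex} and \ref{sec:ld}.

\head{New sensitivity indices.}
We integrate the Chernoff exponent instead of optimizing it:
\begin{equation}\label{G}
G(x)=\frac{\int_{-\infty}^0e^{\beta x-H(\beta)}\,d\beta}{\int_{-\infty}^{\infty}e^{\beta x-H(\beta)}\,d\beta},
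\qquad
\cG(M)=\inf_{t}\Big\{t+e^M\int_t^\infty G(x)\,dx\Big\},
\end{equation}
with $G=1$ to the left and $G=0$ to the right of the range of $X$. We also introduce an effective rarity. Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$. For $M\ge\log2$ put
\begin{equation}\label{Mstar}
1-\Phi(z)=e^{-M},\qquad g=e^M\varphi(z),\qquad M^*=g^2/2 .
\end{equation}
Then $M^*<M$, and $M^*=M-\frac12\log(4\pi M)+1+o(1)$ as $M\to\infty$.

\medskip\noindent
{\bf\em Main result: Sharp sensitivity indices for rare events.}
{\em Consider a product model with any number of components.

(a) If each $X_i$ takes values in an interval of length $b$, then for every $M>0$
\[
\cG(M)-b\le\cS(M)\le\cG(M)+b .
\]
Neither inequality holds in general with $cb$, $c<1$, in place of $b$.

(b) Under the same assumption, for every $M\ge\log2$ and with an absolute constant $c_0$,
\[
\cI(M^*)-c_0b\le\cS(M)\le\cI(M^*)+4b .
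\]

(c) With no assumption on the $X_i$ beyond integrability, let $\cJ_r$ be the index \eqref{Jr}, obtained by applying \eqref{G} conditionally on the $r$ scores of largest modulus. For every $r\ge4$ and $M\ge\log2$,
\[
\cS(M)\le\cJ_r(M)\le\Big(1+\frac{43}{\sqrt{r\min(r,M)}}\Big)\cS(M).
\]}

Thus $S(A)\le\cG(M)+b$ whenever $P(A)\ge e^{-M}$, and no valid bound, including \eqref{old}, is smaller by more than $2b$. The restriction $M\ge\log 2$ loses nothing, because $P(A)S(A)=-P(A^c)S(A^c)$. Parts (a) and (c) are proved for product models only. Part (b) extends to dependent and unbounded scores under condition \eqref{N} below, and some condition is necessary. The constants in (b) and (c) are not optimized.

Part (a) comes from the tail inequality $G(x+b)\le P(X>x)\le G(x-b)$, valid for all $x$, which I have not found in the literature. The closest results are of two kinds. Talagrand \cite{T}, Sakhanenko \cite{Sa} and Fan, Grama and Liu \cite{FGL} restore the missing factor in the Chernoff bound for general sums, for $x$ up to a constant times $\operatorname{Var}(X)/b$. Zubkov and Serov \cite{ZS} and Harremo\"es \cite{Ha} cover all $x$, but for specific laws such as the binomial, Poisson and gamma laws. The idea of comparing derivatives with respect to the parameter is taken from the binomial case \cite{ZS}. Part (b) uses the standard combination of tilting and normal approximation \cite{BR,T}; what it adds is the closed form and the full range of $M$.

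For arbitrary summands, Hahn and Klass \cite{HK} locate the tail of an i.i.d.\ sum between $cF^2$ and $2F$, where $F$ is built from a truncated exponential bound. Klass and Nowicki \cite{KN} determine quantiles of symmetric sums up to constant factors. Part (c) shares their idea of separating the large summands, and obtains a factor tending to one for the conditional value-at-risk.

Section \ref{sec:pre} proves the tail inequality. Section \ref{sec:uq} applies it to uncertainty quantification (UQ) for finite perturbations. Section \ref{sec:si} proves the inequalities in (a) and (c), and Section \ref{sec:cf} treats (b), whose lower bound is proved in the Appendix. Section \ref{sec:ex} contains examples, including the optimality claim in (a). Section \ref{sec:ld} treats the large deviation scale.

\section{Mathematical Preliminaries}\label{sec:pre}

\subsection{Two optimization problems}

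For an integrable random variable $V$ let $q_V(u)=\inf\{x:P(V>x)\le u\}$. We use the classical identities \cite{RU}
\begin{equation}\label{cvar}
\cC_M(V):=e^M\int_0^{e^{-M}}q_V(u)\,du=\inf_t\big\{t+e^M\E(V-t)_+\big\}=\max_{P(A)\ge e^{-M}}\E[V\mid A].
\end{equation}
The maximum is attained by an upper level set of $V$ of probability $e^{-M}$, with ties resolved at random. In particular $\cS(M)=\cC_M(X)$. Also, $\cC_M(V)\le\cC_M(W)$ whenever $\E(V-t)_+\le\E(W-t)_+$ for all $t$.

Write $dP_\alpha=e^{\alpha X-H(\alpha)}dP$, and let $\cR$ denote relative entropy. If $\alpha>0$ and $H$ is finite near $[0,\alpha]$, convexity of $H$ gives, as in \cite{DKPR},
\begin{equation}\label{opt}
\cI(m)=H'(\alpha)\qquad\text{for } m=\cR(P_\alpha\|P)=\alpha H'(\alpha)-H(\alpha)=\int_0^\alpha\beta H''(\beta)\,d\beta .
\end{equation}

\subsection{Tail probabilities from the real cumulant generating function}

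Let $X$ be bounded, not necessarily centered, with essential infimum $x_-$ and supremum $x_+$. Define $G$ by \eqref{G} on $(x_-,x_+)$. The integrals converge there since $H(\beta)/\beta\to x_\pm$ as $\beta\to\pm\infty$. Set $G=0$ on $[x_+,\infty)$ and $G=1$ at all remaining points.

The integral over $\beta<0$ decreases in $x$, and the integral over $\beta>0$ increases. The latter diverges as $x\uparrow x_+$, because $H(\beta)\le\beta x_+$ for $\beta>0$. Likewise the former diverges as $x\downarrow x_-$. Hence $G(x)=P(Y>x)$ for a random variable $Y$ with values in $[x_-,x_+]$, and $\cG(M)=\cC_M(Y)$.

\begin{theorem}[Real inversion]\label{thm:inv}
Let $X=X_1+\dots+X_n$, where the $X_i$ are independent and each takes values in an interval of length $b$. Then
\[
G(x+b)\le P(X>x)\le G(x-b)\qquad\text{for all }x\in\mathbb R .
\]
Consequently $|q_X(u)-q_Y(u)|\le b$ for all $u\in(0,1)$.
\end{theorem}

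\begin{proof}
The claim is trivial for $x<x_-$ and for $x\ge x_+$. By right continuity it suffices to treat $x_-<x<x_+$. Put $F(\beta)=P_\beta(X>x)$ and $f=F'$. Then $F(-\infty)=0$, $F(\infty)=1$, and
\[
f(\beta)=\sum_i\operatorname{Cov}_{P_\beta}\big(X_i,1_{\{X>x\}}\big).
\]
The $X_i$ are independent under $P_\beta$. Let $\tilde X_i$ be an independent copy of $X_i$, and put
\[
X^{(i)}=X-X_i+\tilde X_i,\qquad B_i=\{X^{(i)}\le x<X\}.
\]
By the symmetry between $X_i$ and $\tilde X_i$, the $i$th covariance equals
\[
\tfrac12\E_\beta\big[(X_i-\tilde X_i)(1_{\{X>x\}}-1_{\{X^{(i)}>x\}})\big]=\E_\beta\big[(X_i-\tilde X_i)1_{B_i}\big],
\]
where all $n+1$ variables are tilted. Undo the tilt. With $H_i$ the cumulant generating function of $X_i$, we get
\begin{equation}\label{key}
e^{H(\beta)}f(\beta)=\sum_i\E\Big[(X_i-\tilde X_i)1_{B_i}\,e^{\beta(X+\tilde X_i)-H_i(\beta)}\Big].
\end{equation}
The weights $(X_i-\tilde X_i)1_{B_i}$ are nonnegative and do not depend on $\beta$. The $\beta$-derivative of the exponent can be written in two ways:
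\[
X+\big(\tilde X_i-H_i'(\beta)\big)=X^{(i)}+\big(X_i-H_i'(\beta)\big).
\]
Since $H_i'(\beta)$ is the tilted mean of $X_i$, both brackets lie in $[-b,b]$. On $B_i$ the left side is therefore at least $x-b$, and the right side is at most $x+b$. By \eqref{key}, the function
\[
\beta\mapsto f(\beta)\big/e^{\beta y-H(\beta)}
\]
is nondecreasing for $y=x-b$ and nonincreasing for $y=x+b$.

Take $y=x-b$. If $y\le x_-$ then $G(y)=1$. Otherwise, comparison with the value at $\beta=0$ gives
\[
F(0)=\int_{-\infty}^0f\le f(0)\int_{-\infty}^0e^{\beta y-H(\beta)}d\beta,\qquad
1-F(0)=\int_0^\infty f\ge f(0)\int_0^\infty e^{\beta y-H(\beta)}d\beta .
\]
Here $f(0)>0$ because $F(0)>0$. Dividing yields $F(0)\le G(y)$. For $y=x+b<x_+$ both inequalities are reversed, so $F(0)\ge G(y)$. For $y\ge x_+$ we have $G(y)=0$.
\end{proof}

\begin{remark}
The number $G(x)$ is the posterior probability of $\{\beta<0\}$ in the family $P_\beta$, given the observation $x$ and a flat prior. Exact agreement between posterior and tail probabilities is exceptional \cite{Li}; here they agree up to the range of one summand. Unlike Fourier inversion, \eqref{G} involves no cancellation. The integrand is positive and log-concave, and a uniform error $\delta$ in $H$ changes $G$ by a factor of at most $e^{2\delta}$.
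\end{remark}

\section{Sharp UQ Bounds for Rare Events}\label{sec:uq}

The UQ bounds of \cite{ACD,DKPR} optimize over the order of the R\'enyi divergence $\cR_\beta$. Integrating over the order gives bounds that are optimal up to a factor independent of $n$ and of the rarity.

\begin{theorem}[UQ bounds]
Let $P=\bigotimes_{i\le n}P_i$ and $Q=\bigotimes_{i\le n}Q_i$, where each $\log(dQ_i/dP_i)$ takes values in an interval of length $b$. Construct $Y$ from
\[
H(\beta)=\log\E_P[(dQ/dP)^\beta]=\beta(\beta-1)\cR_\beta(Q\|P).
\]
If $P(A)=p$, then
\[
e^{-b}\int_{1-p}^1e^{q_Y(u)}du\le Q(A)\le e^{b}\int_0^pe^{q_Y(u)}du .
\]
For every $p\in(0,1)$, each bound is attained to within a factor $e^{2b}$.
\end{theorem}

\begin{proof}
Let $X=\log(dQ/dP)$, so that $Q(A)=p\,\E[e^X\mid A]$. By \eqref{cvar} applied to $\pm e^X$, the extreme values of $Q(A)$ are $\int_{1-p}^1e^{q_X}$ and $\int_0^pe^{q_X}$. Now use $|q_X-q_Y|\le b$.
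\end{proof}

\section{Sharp Sensitivity Indices for Rare Events}\label{sec:si}

\begin{theorem}[Bounded scores]\label{thm:bdd}
In a product model where each $X_i$ takes values in an interval of length $b$, we have $|\cS(M)-\cG(M)|\le b$ for all $M>0$.
\end{theorem}

\begin{proof}
Average $|q_X-q_Y|\le b$ over $(0,e^{-M})$ and use \eqref{cvar}.
\end{proof}

We now drop boundedness. Fix $r\ge4$; if $n<r$, append components with zero score. Attach independent uniform variables $U_i$, and rank the pairs $(|X_i|,U_i)$ lexicographically. Let $K=\{i_1,\dots,i_r\}$ index the $r$ largest, in decreasing order, and put $\xi=|X_{i_r}|$. Let $\mathcal F_r$ be generated by $K$ and $(X_i,U_i)_{i\in K}$.

Given $\mathcal F_r$, the other pairs are independent, each conditioned to rank below the $r$th. In particular their scores lie in $[-\xi,\xi]$. The conditional cumulant generating function of $X$ is
\[
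\beta\sum_{i\in K}X_i+\sum_{i\notin K}\log\E[e^{\beta X_i}\mid\mathcal F_r],
\]
a sum of truncated one-component terms. Let $G_r$ be the function \eqref{G} built from it, and define
\begin{equation}\label{Jr}
\cJ_r(M)=\inf_t\Big\{t+e^M\int_t^\infty\E\,G_r(x-2\xi)\,dx\Big\}.
\end{equation}
For identically distributed components the expectation is over $r$ order statistics, however large $n$ is.

\begin{theorem}[Integrable scores]
In every product model, for $r\ge4$ and $M\ge\log2$,
\[
\cS(M)\le\cJ_r(M)\le\Big(1+\frac{43}{\sqrt{r\min(r,M)}}\Big)\cS(M).
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:inv}, applied conditionally with $b=2\xi$, gives
\[
P(X>x)\le\E\,G_r(x-2\xi)\le P(X+4\xi>x).
\]
Hence $\cS(M)\le\cJ_r(M)\le\cC_M(X+4\xi)$. Let $\tau\ge0$ solve $r\tau=\sum_i\E(|X_i|-\tau)_+$, and put $T=\sum_{i\in K}|X_i|$.

\emph{Step 1: $\cC_M(X+4\xi)\le(1+4/r)\cS(M)+8\tau$.}
The function $\omega(x)=x+\frac4r(|x|-\tau)_+$ is nondecreasing, and Lipschitz with constant $\lambda=1+4/r$. Put $V_i=\omega(X_i)-\E\omega(X_i)$. Since $r(\xi-\tau)\le\sum_i(|X_i|-\tau)_+$ and $\sum_i\E\omega(X_i)=4\tau$,
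\[
X+4\xi\le8\tau+\sum_iV_i .
\]
The variable $D_i=\lambda X_i-V_i$ is centered. Both $D_i$ and $1_{\{V_i>t\}}$ are nondecreasing functions of $X_i$, so their covariance is nonnegative. Therefore, for all $t$,
\[
\E(\lambda X_i-t)_+\ge\E(V_i-t)_++\E[D_i1_{\{V_i>t\}}]\ge\E(V_i-t)_+ .
\]
Replacing one summand at a time and using independence, we get $\E(\sum_iV_i-t)_+\le\E(\lambda X-t)_+$. The claim follows from \eqref{cvar}.

\emph{Step 2: $\E T\ge r\tau$.}
This is the threshold argument for prophet inequalities \cite{SC}. Select the first $r$ indices with $|X_i|>\tau$, or all of them if there are fewer. Let $w$ be the probability that $r$ are selected. The event that fewer than $r$ are selected before index $i$ is independent of $X_i$ and has probability at least $1-w$. The selected $|X_i|$ sum to at most $T$, so
\[
\E T\ge wr\tau+(1-w)\sum_i\E(|X_i|-\tau)_+=r\tau .
\]

\emph{Step 3: $\tau\le4\cS(M)/\sqrt{kr}$, where $k=\min(r,\lfloor M/\log2\rfloor)$.}
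Let $\epsilon_i$ be independent fair signs and $W=\sum_i(1+\epsilon_i)X_i$. Given the signs, $W$ is a conditional expectation of $2X$. Jensen's inequality gives $\cC_M(W)\le2\cS(M)$.

Put $\eta_j=\epsilon_{i_j}\operatorname{sgn}X_{i_j}$, with $\operatorname{sgn}0=1$. Given all the pairs $(X_i,U_i)$, the $\eta_j$ and the $\epsilon_i$, $i\notin K$, are independent fair signs. Split $\{1,\dots,r\}$ into $k$ nonempty blocks of size at most $2r/k$. Let $A$ be the event that the $\eta_j$ have positive sum in every block, with zero sums decided by fair coins. Then $A$ is independent of the pairs, and $P(A)=2^{-k}\ge e^{-M}$.

For $j$ in a block of size $l$, symmetry and Khintchine's inequality $\E|\eta_1+\dots+\eta_l|\ge\sqrt{l/2}$ \cite{Sz} give
\[
\E[\eta_j\mid A]=l^{-1}\E|\eta_1+\dots+\eta_l|\ge\tfrac12\sqrt{k/r}.
\]
Write $W=X+\sum_j\eta_j|X_{i_j}|+\sum_{i\notin K}\epsilon_iX_i$. The first and last terms have mean zero given $A$. By Step 2,
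\[
2\cS(M)\ge\E[W\mid A]\ge\tfrac12\sqrt{k/r}\;\E T\ge\tfrac12\sqrt{kr}\,\tau .
\]

Steps 1 and 3 give $\cJ_r(M)\le(1+36/\sqrt{kr})\cS(M)$. Finally $k\ge\min(r,M)/(2\log2)$ and $36\sqrt{2\log2}<43$.
\end{proof}

\section{Closed-Form Bounds for the Optimal Sensitivity Index}\label{sec:cf}

We first record some facts about \eqref{Mstar}. Put $a=g(g-z)$. Then $dg/dz=a=1-\operatorname{Var}(Z\mid Z>z)\in(0,1)$. Hence $0<g-z\le\sqrt{2/\pi}\le g$ for $z\ge0$, and $d(M-M^*)/dz=g(1-a)>0$. It follows that
\begin{equation}\label{facts}
e^{M-M^*}\ge2e^{-1/\pi}>\tfrac43,\qquad
\kappa:=g^{-1}e^{M-M^*+a}=\sqrt{2\pi}\,e^{(g-z)^2/2}\in[2.5,\,3.45].
\end{equation}
As $M\to\infty$ we have $a\to1$, $g-z\to0$ and $g^2\sim2M$, which gives the stated expansion of $M^*$.

\begin{theorem}[Effective rarity]\label{thm:cf}
Consider any model, and let $M\ge\log2$. Suppose that $\alpha>0$, that $H$ is finite near $[0,\alpha]$, and that $\cR(P_\alpha\|P)=M^*$. Put $\sigma^2=H''(\alpha)$, and let $b\ge 0$ satisfy
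\begin{equation}\label{N}
|H'''|\le bH''\ \text{ on }[0,\alpha],\qquad
\sup_y\big|P_\alpha\big(X-H'(\alpha)\le\sigma y\big)-\Phi(y)\big|\le b/\sigma .
\end{equation}
Then, with an absolute constant $c_0$,
\begin{equation}\label{cf}
\cI(M^*)-c_0b\le\cS(M)\le\cI(M^*)+4b .
\end{equation}
In the setting of Theorem \ref{thm:bdd}, \eqref{cf} holds for every $M\ge\log2$.
\end{theorem}

\begin{proof}
Put $V=\alpha(X-H'(\alpha))$, $s=\alpha\sigma$ and $\ell=\alpha b$. By \eqref{opt}, the claim is that $-c_0\ell\le\cC_M(V)\le4\ell$. Since $g^2=2\int_0^\alpha\beta H''(\beta)d\beta$, the first condition in \eqref{N} gives $|\log(s/g)|\le\ell/2$.

Let $J(t)=e^M\E(V-t)_+$, and let $J_0(t)=e^M\E(gZ-g^2-t)_+$ be its Gaussian counterpart. By \eqref{cvar}, $t+J_0(t)$ has minimum $0$, attained at $t=-a$. Thus $J_0(-a)=a$ and $J_0'(-a)=-1$. Put $\chi(y)=y_+e^{-y}$. Using $dP=e^{-M^*-V}dP_\alpha$, and the same change of measure for $Z$,
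\[
J(t)=\kappa e^{-a-t}g\,\E_\alpha\chi(V-t),\qquad J_0(t)=\kappa e^{-a-t}g\,\E\chi(gZ-t).
\]
The function $\chi$ has total variation $2/e$. Integration by parts and \eqref{N} give
\[
s\,|\E_\alpha\chi(V-t)-\E\chi(sZ-t)|\le2\ell/e .
\]
Next, $s\,\E\chi(sZ-t)=\int\chi(y)\varphi((y+t)/s)\,dy$. Its derivative with respect to $\log s$ lies in $[0,0.3]$, because $\int\chi=1$ and $0\le y^2\varphi(y)\le0.3$. Since $3.45(2/e+0.15)<3.1$, we obtain
\begin{equation}\label{JJ}
\big|(s/g)J(t)-J_0(t)\big|\le3.1\,\ell\,e^{-a-t}\qquad\text{for all }t .
\end{equation}
The function $J_0$ is a convolution of log-concave functions, hence log-concave. So $J_0(-a+\eta)\le ae^{-\eta/a}\le ae^{-\eta}$ for $\eta\ge0$. At $t=-a+\ell/2$, \eqref{JJ} now gives $J(t)\le a+3.1\ell$. Therefore $\cC_M(V)\le t+J(t)\le4\ell$. The lower bound is proved in the Appendix.

In the setting of Theorem \ref{thm:bdd} we have $\E_\beta|X_i-H_i'(\beta)|^3\le bH_i''(\beta)$ for all $\beta$. Summing gives the first condition in \eqref{N}. The Berry--Esseen theorem for independent summands, whose constant is less than $1$ \cite{Sh}, gives the second. If no $\alpha$ solves $\cR(P_\alpha\|P)=M^*$, then
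\[
M>M^*\ge\lim_{\alpha\to\infty}\cR(P_\alpha\|P)=-\log P(X=x_+),
\]
and $\cS(M)=\cI(M^*)=x_+$.
\end{proof}

For completely arbitrary models, \eqref{old} is the concave envelope of the optimal index, up to a logarithmic shift of $M$.

\begin{proposition}[Arbitrary models]
Let $\hat\cS$ be the infimum of the affine majorants of $\cS$ on $[0,\infty)$. For $M>0$ let $\psi>0$ solve $\psi-\log(1+\psi)=M$. Then $\hat\cS(M)\le\cI(M)\le\hat\cS(\psi)$. The second inequality is an equality for a centered exponential score.
\end{proposition}

\begin{proof}
Each finite $(H(\alpha)+M)/\alpha$ is an affine majorant, which gives the first inequality. Suppose $\cS(u)\le d+cu$ for all $u\ge0$; by a limiting argument we may take $c>0$. Let $E$ be standard exponential. Then $W=d+c(E-1)$ has $\cC_u(W)=d+cu$. Hence
\[
\E(X-t)_+=\sup_{u\ge0}e^{-u}(\cS(u)-t)\le\E(W-t)_+ .
\]
Integrating against $\alpha^2e^{\alpha t}dt$ gives $H(\alpha)\le\alpha(d-c)-\log(1-c\alpha)$ for $0<c\alpha<1$. The optimal choice $c\alpha=\psi/(1+\psi)$ yields $\cI(M)\le d+c\psi$, with equality if $X=W$.
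\end{proof}

\section{Examples}\label{sec:ex}

\noindent{\bf Normal distribution.}
If $X$ is normal with variance $\sigma^2$, formula \eqref{G} gives $G(x)=1-\Phi(x/\sigma)$. Thus $\cG(M)=\cI(M^*)=\cS(M)=\sigma g$, whereas $\cI(M)=\sigma\sqrt{2M}$. For $n$ bounded i.i.d.\ scores of variance $\sigma^2>0$ and fixed $M$, the central limit theorem and the expansion of $H$ at $0$ give
\[
\cI(M)-\cS(M)\sim(\sqrt{2M}-g)\sigma\sqrt n .
\]

\head{Bernoulli trials and optimality of the constant.}
Let $N$ count the successes in $n$ trials, and let $\theta=\log\frac p{1-p}$. Then $X=N-np$ and $b=1$. Both $\cS$ and $\cG$ commute with translations, so we compute them for $N$. The substitution $u=pe^\beta/(1-p+pe^\beta)$ gives
\[
G(x)=\frac1{B(x,n-x)}\int_0^pu^{x-1}(1-u)^{n-x-1}du ,
\]
where $B$ is the beta function. Fix $\delta\in(0,1)$.

First take $n=1$ and $e^{-M}=G(\delta)\ge p^\delta/(\delta B(\delta,1-\delta))$. Then $\cG(M)\ge\delta$, while $\cS(M)\le pe^M\to0$ as $p\to0$.

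Next take $p=1/2$ and $M=n\log2$, so that $\cS(M)=n$. Since $B(n-\delta,\delta)\sim\Gamma(\delta)n^{-\delta}$, we have $G(n-\delta)=O(2^{-n}n^{\delta-1})$. The choice $t=n-\delta$ in \eqref{G} gives $\cG(M)\le n-\delta+o(1)$ as $n\to\infty$.

Letting $\delta\uparrow1$ shows that the constant in Theorem \ref{thm:bdd} is optimal on both sides.

\head{Weibull lifetimes.}
Let $t_1,\dots,t_n$ be independent with density $\theta t^{\theta-1}e^{-t^\theta}$, and take $\theta=1$, $v=-1$. Then $X_i=(t_i-1)\log t_i-1$. Hence $H(\alpha)=\infty$ for all $\alpha>0$, and \eqref{old} gives no information. The index $\cJ_r$ is within a factor $1+O(r^{-1/2})$ of $\cS$, uniformly in $n$ and $M\ge\log2$.

\head{A dependent model.}
With probability $e^{-2n}$, independently of $\theta$, run the $n$ trials above with $p=1/2$; otherwise do nothing. The score is a sum of martingale differences bounded by $1/2$, and $\cS(n)\le ne^{-n}$. On the other hand,
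\[
H(\alpha)\ge\max(0,\alpha n/2-3n)\ge\tfrac14(\alpha n/2-3n).
\]
For $M=n$ large we have $M^*\ge3n/4$, so $\cI(M^*)\ge n/8$. Thus bounded increments alone do not imply the lower bound in \eqref{cf}.

\section{Sensitivity Bounds at the Large Deviation Scale}\label{sec:ld}

\noindent{\bf General result.}
Consider a sequence of models, with all quantities indexed by $n$. The next theorem shows that \eqref{old} is exact to first order and identifies its error. It is the counterpart for sensitivities of the tail expansions in \cite{BR,CS}.

\begin{theorem}
Suppose that $H_n$ is finite near $[0,\alpha_0]$ and extends analytically to a fixed complex neighborhood of this interval, on which $H_n=nh+O(1)$ uniformly. Suppose also that $h''>0$ on $[0,\alpha_0]$. For $0<\alpha<\alpha_0$ and $m=\alpha h'(\alpha)-h(\alpha)$,
\[
\cI_n(nm)=nh'(\alpha)+O(1),\qquad \cS_n(nm)=nh'(\alpha)-\frac{\log n}{2\alpha}+O(1).
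\]
\end{theorem}

\begin{proof}
Cauchy's estimates give $H_n^{(j)}=nh^{(j)}+O(1)$ for $j\le3$ on a smaller neighborhood. So the first condition in \eqref{N} holds for large $n$ with $b=O(1)$.

Uniformly over tilts in $[0,\alpha_0]$, the standardized score has characteristic function $\exp\{-u^2/2+O(|u|^3/\sqrt n)\}$ for $|u|\le\delta\sqrt n$. For small $\delta$ this differs from $e^{-u^2/2}$ by $O(n^{-1/2}|u|^3e^{-u^2/4})$. Esseen's smoothing inequality \cite[XVI.3]{F} then gives the second condition with $b=O(1)$.

If $d_n=O(\log n)$, the tilt with relative entropy $nm+d_n$ is
\[
\alpha_n=\alpha+\frac{d_n}{n\alpha h''(\alpha)}+O(1/n).
\]
By \eqref{opt}, $\cI_n(nm+d_n)=H_n'(\alpha_n)=nh'(\alpha)+d_n/\alpha+O(1)$. Take $d_n=0$ for the first claim. For the second, take $d_n=(nm)^*-nm=-\frac12\log n+O(1)$ and apply Theorem \ref{thm:cf}.
\end{proof}

\head{IID sequences.}
Here $H_n=nH_1$. The hypotheses hold whenever the one-component score is nonzero and $H_1$ is finite near $[0,\alpha_0]$. The score need not be bounded.

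\head{Markov sequences.}
Let $\pi^\theta$ be a smooth family of irreducible transition matrices on a finite set, with a fixed set of allowed transitions and a fixed initial state. Assume that $w(i,j)=v^T\nabla_\theta\log\pi^\theta(i,j)$ does not vanish on all allowed transitions. Let $e^{h(\beta)}$ be the Perron root of the matrix $\pi^\theta(i,j)e^{\beta w(i,j)}$.

Perron--Frobenius theory and analytic perturbation give $e^{H_n}=e^{nh}(c+o(1))$ uniformly on a complex neighborhood of any compact real interval, with $c$ analytic and nonvanishing. For a periodic chain this holds along each residue class of $n$ modulo the period.

The asymptotic variance $h''(\beta)$ vanishes exactly when $w(i,j)$ has the form $\gamma+u(j)-u(i)$ on allowed transitions, a condition independent of $\beta$. It fails because $h''(0)$ is the stationary mean of $w^2$, which is positive. The theorem therefore applies for every $\alpha>0$.

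\appendix
\section{Appendix: The lower bound in Theorem \ref{thm:cf}}

We keep the notation of that proof. Put $L=1200$. We show that $\cC_M(V)\ge-10L\ell$.

\emph{Case 1: $\ell\le1/200$.}
For $0\le\eta\le1$,
\[
J_0''(-a-\eta)=\exp\{z\eta/g-\eta^2/(2g^2)\}\in[e^{-\pi/4},e].
\]
Hence $t+J_0(t)$ lies in $[0.22,e/2]$ at $t=-a-1$. Since $J_0$ decreases, $J_0<4$ on $[-a-1,\infty)$. On this half-line, \eqref{JJ} and $|\log(s/g)|\le\ell/2$ give $|J-J_0|\le17\ell$. As $34\ell<0.22$, the convex function $t+J(t)$ is larger at $-a-1$ than at $-a$. Its infimum is therefore taken over $t\ge-a-1$, where $t+J(t)\ge t+J_0(t)-17\ell\ge-17\ell$.

\emph{Case 2: $\ell>1/200$ and $2L\ell\le s$.}
By \eqref{N},
\[
P_\alpha(-2L\ell<V\le-L\ell)\ge(L\varphi(1)-2)\,\ell/s\ge\ell/s .
\]
Changing measure and using \eqref{facts},
\[
e^MP(V>-2L\ell)\ge\kappa e^{-a}(g/s)\,\ell e^{L\ell}\ge0.9\,\ell\,e^{(L-1/2)\ell}\ge1 .
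\]
The last expression in \eqref{cvar} gives $\cC_M(V)\ge-2L\ell$.

\emph{Case 3: $s<2L\ell$, that is, $\sigma<2Lb$.}
Put $\mu=H'(\alpha)$ and $d=5Lb$. If $\mu\le d$, then $\cS(M)\ge0\ge\mu-d$. Otherwise choose $\beta\in(0,\alpha)$ with $H'(\beta)=\mu-d$. Integrating $|H'''|\le bH''$ over $[\beta,\alpha]$ gives $H''(\beta)\le\sigma^2+bd\le d^2/4$. By Chebyshev's inequality, the event $A=\{\mu-2d\le X\le\mu\}$ has $P_\beta(A)\ge3/4$. On $A$, convexity of $H$ gives
\[
dP_\beta/dP\le e^{\beta\mu-H(\beta)}\le e^{M^*}.
\]
By \eqref{facts}, $P(A)\ge\frac34e^{-M^*}\ge e^{-M}$. Thus $\cS(M)\ge\mu-10Lb$, as required. \qed

\end{document}
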